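\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{thm}{section}
\numberwithin{cor}{section}
\numberwithin{prop}{section}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ZZ{\mathcal Z}
\def\g{\mathfrak g}
\def\si{\sigma}
\def\pa{\partial}
\def\gr{\operatorname{gr}}
\begin{document}
\title{Period polynomial relations and\\ the depth of multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Broadhurst--Kreimer conjecture predicts how many multiple zeta values
of a given weight and depth are linearly independent.  The upper bound it
contains involves no transcendence, but is open.  This article does not
prove that bound.  It shows that the bound follows, in all weights and
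depths, from the injectivity of one linear map attached to any one nonzero
module over the algebra defined by the even period polynomials.  Thus it
follows from the injectivity half of a conjecture of Tasaka, even if that
is known only in large weight.  It also follows from the vanishing of the
third homology of the depth-graded motivic Lie algebra.
\end{abstract}

\section{Introduction}
The multiple zeta value
\[
\zeta(k_1,\dots,k_r)=\sum_{n_1>\dots>n_r\ge1}
\frac1{n_1^{k_1}\cdots n_r^{k_r}},\qquad k_1>1,
\]
has weight $k_1+\dots+k_r$ and depth $r$.  Let $\ZZ_{w,r}$ be the rational
span of those of weight $w$ and depth at most $r$.  The operators $\Psi_f$
of Hoffman and Ihara \cite{HI} do not increase depth, so zeta-star values,
or interpolated values with a rational parameter, give the same spaces.
Set
\[
\mathbb E=\frac{s^2}{1-s^2},\qquad \mathbb O=\frac{s^3}{1-s^2},\qquad
\mathbb S=\frac{s^{12}}{(1-s^4)(1-s^6)} .
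\]
Broadhurst and Kreimer \cite{BK} conjectured that equality holds in
\begin{equation}\label{bound}
\dim\ZZ_{w,r}\le\sum_{j\le r}[s^wt^j]\,
\frac{1+\mathbb Et}{1-\mathbb Ot+\mathbb St^2-\mathbb St^4}.
\end{equation}
When the depth is unrestricted, the inequality is the theorem of Terasoma
\cite{Te} and Deligne--Goncharov \cite{DG}.  For $r\le3$ see \cite{G,IKZ},
and for a recent account of the conjecture see \cite{Ba}.  The proofs of
the Deligne--Drinfeld conjecture \cite{O,Hi} concern the weight alone and
do not give (\ref{bound}).

The series $\mathbb S$ counts cusp forms, whose even period polynomials
give quadratic relations in the depth-graded motivic Lie algebra $\gr\g$.
Brown \cite{B2} derived the motivic Broadhurst--Kreimer formula from three
conjectures, which describe $H_1(\gr\g)$, describe $H_2(\gr\g)$, and assert
that the higher homology vanishes.  Enriquez and Lochak \cite{EL} related
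these to the Koszul property of the period polynomial relations.  Tasaka
\cite{Ta} introduced an explicit linear map, recalled in \S5.1, which is
conjectured to be an isomorphism.  Li \cite{Li} showed that this would imply
Brown's conjecture on the rank of the totally odd matrix.

We have not been able to prove (\ref{bound}) unconditionally.  Our result
is that a small part of either set of conjectures is enough for it.

\begin{thm}\label{main}
The inequality \eqref{bound} holds for all $w$ and $r$ if any one of the
following is true.
\begin{enumerate}
\item For each $r$, Tasaka's map in depth $r$ is injective in all
sufficiently large weights.
\item $H_3(\gr\g)=0$.
\item There is a nonzero module $M$ over the period polynomial algebra for
which the map $\pa_M$ of Eq.~\eqref{dM} is injective.
\end{enumerate}
\end{thm}

The third condition is the general one.  The module need not be graded or
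faithful.  Nothing is assumed about the generators of $\gr\g$, about its
relations beyond the quadratic ones, or about Brown's exceptional elements.

In \S2 we define the period polynomial algebra, and in \S3 we use its
coproduct to show that its syzygies can be detected on any module.
In \S4 we bound $\dim\ZZ_{w,r}$ in terms of these syzygies.  In \S5 we apply
the results to three kinds of modules, completing the proof of
Theorem \ref{main}.

\section{The period polynomial algebra}
Let $V$ be the rational vector space with basis $\si_3,\si_5,\si_7,\dots$.
We give $\si_k$ weight $k$ and depth 1.  The Hilbert series $H_N(s,t)$ of a
bigraded space $N$ counts weight by $s$ and depth by $t$, so that
$H_V=\mathbb Ot$.  Identify $\si_a\otimes\si_b$ with $x^{a-1}y^{b-1}$, and
let $R\subset V\otimes V$ consist of the polynomials $P$ with
\begin{equation}\label{per}
\begin{gathered}
P(x,y)+P(y,x)=0,\\ P(x,y)+P(y,x-y)+P(x-y,x)=0 .
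\end{gathered}
\end{equation}
By the Eichler--Shimura--Manin theorem, $H_R=\mathbb St^2$ (see \cite{B2}).
We call
\[
A=T(V)/(R)
\]
the period polynomial algebra.  The elements of $R$ are antisymmetric, so
$A$ is the enveloping algebra of a Lie algebra.  In particular, if $M$ and
$N$ are left $A$-modules, then so is $M\otimes N$, with
\begin{equation}\label{diag}
\si_k(m\otimes n)=\si_km\otimes n+m\otimes\si_kn .
\end{equation}
For a left $A$-module $M$, define $\pa_M:R\otimes M\to V\otimes M$ by
\begin{equation}\label{dM}
\pa_M\Bigl(\sum_{a,b}c_{ab}\,\si_a\otimes\si_b\otimes m\Bigr)
=\sum_{a,b}c_{ab}\,\si_a\otimes\si_bm .
\end{equation}
This map is natural in $M$.  We write $K$ for the kernel of $\pa_A$, and
call its elements syzygies.

\begin{prop}\label{hilb}
$(1-\mathbb Ot+\mathbb St^2)H_A=1+H_K$.
\end{prop}
\begin{proof}
The ideal $(R)$ is $R\otimes T(V)+V\otimes(R)$.  Hence the augmentation
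ideal of $A$ is the cokernel of $\pa_A$, and the sequence
\[
0\to K\to R\otimes A\xrightarrow{\pa_A}V\otimes A\to A\to\Q\to0
\]
is exact.  Now take the alternating sum of the Hilbert series.
\end{proof}

Thus $K=0$ exactly when the relations $R$ are strongly free in the sense
of Anick \cite{An}.  Equivalently, $A$ is Koszul of global dimension 2.

\section{Detecting syzygies}
A syzygy gives elements of $\ker\pa_M$ for every $M$, by letting its
coefficients act on $M$.  These elements may all be zero, since $M$ need
not be faithful.  The coproduct gets around this difficulty.

\begin{thm}\label{one}
Let $M$ be a nonzero left $A$-module.
\begin{enumerate}
\item If $\pa_M$ is injective, then $K=0$.
\item Suppose $M$ is bigraded and is nonzero in bidegree $(w_0,r_0)$.
If $\pa_M$ is injective in all bidegrees $(w_0+i,r_0+j)$ with
$0\le i\le w$ and $0\le j\le r$, then $K$ is zero in bidegree $(w,r)$.
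\end{enumerate}
\end{thm}
\begin{proof}
Choose $m\ne0$ in $M$, of bidegree $(w_0,r_0)$ in the second case.
Give $M\otimes A$ the module structure (\ref{diag}), and consider the
homomorphism of $A$-modules
\[
\iota:A\to M\otimes A,\qquad \iota(a)=a\cdot(m\otimes1).
\]
Let $A_n$ be the part of $A$ of weight $n$.  For $a\in A_n$,
Eq.~(\ref{diag}) gives
\[
\iota(a)\in m\otimes a+\sum_{l<n}M\otimes A_l ,
\]
so $\iota$ is injective.

Suppose $z$ is a nonzero syzygy of bidegree $(w,r)$.  Then
$z'=(1\otimes\iota)(z)$ is nonzero, and $\pa_{M\otimes A}(z')=0$ by
naturality.  Write $z'=\sum_lz_l$ with $z_l\in R\otimes M\otimes A_l$, and
let $l$ be least with $z_l\ne0$.  The second term on the right-hand side
of Eq.~(\ref{diag}) strictly raises the weight in the factor $A$.  Hence the
component of $\pa_{M\otimes A}(z')$ in $V\otimes M\otimes A_l$ is
$(\pa_M\otimes1)(z_l)$, and so
\[
0\ne z_l\in(\ker\pa_M)\otimes A_l .
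\]
This proves the first statement.

For the second, note that $z_l$ has total bidegree $(w_0+w,r_0+r)$ and lies
in $R\otimes Am\otimes A$.  If we expand it in a bihomogeneous basis of
$A_l$, each nonzero coefficient is an element of $\ker\pa_M$ whose bidegree
is in the stated range.
\end{proof}

\begin{remark}
The idea of testing such a map on something smaller than $A$ is not new.
It underlies Strebel's homological methods for the derived series
\cite{St}, and Labute's criterion in terms of the relation module
\cite{La}.  The form above is convenient because it accepts an arbitrary
module and keeps track of degrees.
\end{remark}

\section{The depth filtration}
Give a word in the letters $e_0,e_1$ weight equal to its length, and depth
equal to its number of letters $e_1$.  Let $D^r$ be the space of series
all of whose words have depth at least $r$.  Up to sign, a multiple zeta
value is the coefficient in the Drinfeld associator $\Phi$ of a word with
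the same weight and depth.  We use the following known facts about the
motivic Lie algebra $\g\subset\Q\langle e_0,e_1\rangle$; see
\cite{DG,B1,B2}.
\begin{enumerate}
\item[(a)] Under the Ihara bracket, $\g$ is generated by elements $\si_k$
of odd weight $k\ge3$, with
$\si_k\equiv\operatorname{ad}(e_0)^{k-1}e_1$ modulo $D^2$.
\item[(b)] The linearized Ihara action $\circ$ of $\g$ on series is graded
by weight, and $(\g\cap D^i)\circ D^j\subset D^{i+j}$.
\item[(c)] There are rational polynomials $\tau_{2j}$ of weight $2j$, with
$\tau_0=1$ and $\tau_{2j}\in D^1$ for $j\ge1$, and an element $u$ of the
completed real enveloping algebra of $\g$, such that
\[
\Phi=u\circ\sum_{j\ge0}\pi^{2j}\tau_{2j}.
\]
\item[(d)] The quadratic relations among the classes of the $\si_k$ in the
depth-graded Lie algebra $\gr\g$ are exactly the elements of $R$
(Ihara--Takao and Schneps \cite{Sc}).
\item[(e)] The part of $\gr\g$ of weight $w$ and depth $r$ is zero if $w+r$
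is odd (the parity theorem; cf.\ \cite{IKZ}).
\end{enumerate}

The passage from (d) and (e) to the terms $\mathbb St^2-\mathbb St^4$ is the
one explained by Brown \cite{B2}.  We arrange it so as to give an
inequality with no further hypothesis.

\begin{thm}\label{depth}
For all $w$ and $r$,
\[
\dim\ZZ_{w,r}\le\sum_{j\le r}[s^wt^j]\,(1+\mathbb Et)
\left(\frac{1-\mathbb Ot+\mathbb St^2}{1+H_K}-\mathbb St^4\right)^{-1}.
\]
\end{thm}
\begin{proof}
By (a), the algebra $T=T(V)$ acts on series.  An element of $R$ maps into
$\g\cap D^3$ by (d).  Since it has even weight, it maps into $\g\cap D^4$
by (e).  Let $F^nT$ be spanned by the products, in any order, of $i$
elements of $V$ and $j$ elements of $R$, where $i+4j\ge n$.  Then (b) gives
\begin{equation}\label{FD}
F^nT\circ D^j\subset D^{n+j}.
\end{equation}

By (c), the part of $\Phi$ of weight $w$ lies in the real span of the
rational space
\[
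W=\sum_{j\ge0}T_{w-2j}\circ\tau_{2j}.
\]
A rational combination of words of depth at most $r$ is a linear function
on the image of $W$ modulo $D^{r+1}$.  If this function is zero, then the
corresponding combination of coefficients of $\Phi$ is zero.  So
$\dim\ZZ_{w,r}$ is at most the dimension of that image, and
(\ref{FD}) implies
\begin{equation}\label{count}
\dim\ZZ_{w,r}\le\dim(T/F^{r+1}T)_w+\sum_{j\ge1}\dim(T/F^rT)_{w-2j}.
\end{equation}

Now let $R'$ be a copy of $R$ with the same weights, placed in depth 4.
There is a surjection from $T(V\oplus R')$ onto $\gr_FT$ that sends $V$ to
$F^1T/F^2T$ and $R'$ to $F^4T/F^5T$ in the evident way.  It kills
$R\subset V\otimes V$, because $R\subset F^3T$.  Thus $\gr_FT$ is a quotient
of the free product $B$ of $A$ and $T(R')$.  By (\ref{count}),
\[
\dim\ZZ_{w,r}\le\sum_{j\le r}[s^wt^j]\,(1+\mathbb Et)H_B .
\]
The Hilbert series of a free product satisfies
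\[
\frac1{H_B}=\frac1{H_A}+\frac1{H_{T(R')}}-1=\frac1{H_A}-\mathbb St^4,
\]
and the conclusion follows from Proposition \ref{hilb}.
\end{proof}

\begin{cor}\label{range}
If $K$ is zero in all bidegrees $(w',r')$ with $w'\le w$ and $r'\le r$,
then \eqref{bound} holds for $w$ and $r$.
\end{cor}

Together with Theorem \ref{one}, this proves that the third condition of
Theorem \ref{main} is sufficient.

\section{Applications}
\subsection{Totally odd indices}
Let $\mathcal P=\bigoplus_{r\ge0}\Q[x_1,\dots,x_r]$, where a monomial of
degree $d$ in the $r$th summand has weight $d+r$ and depth $r$.  This is the
quotient of $\Q\langle e_0,e_1\rangle$ by the words beginning in $e_0$.
The depth-graded Ihara action \cite{B2} on it is
\begin{multline}\label{ihara}
(\si_k\circ f)(x_1,\dots,x_r)=x_1^{k-1}f(x_2,\dots,x_r)\\
+\sum_{i=1}^{r-1}(x_{i+1}-x_i)^{k-1}
\bigl(f(\dots,\widehat{x_{i+1}},\dots)-f(\dots,\widehat{x_i},\dots)\bigr),
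\end{multline}
where a hat marks an omitted variable.  By (d), this makes $\mathcal P$ an
$A$-module.

The monomials having an odd exponent span a submodule, since $k-1$ is
even.  The monomials having a zero exponent also span a submodule.  Indeed,
if $f$ does not depend on its $i$th variable, then the $i$th term of the sum
in Eq.~(\ref{ihara}) vanishes, and each of the other terms omits a variable.
Let $M$ be the quotient of $\mathcal P$ by the sum of these two submodules.
Its depth $r$ part $M_r$ has as basis the monomials
$x_1^{k_1-1}\cdots x_r^{k_r-1}$ with all $k_i\ge3$ odd, so we identify $M_r$
with $V^{\otimes r}$.

The action $V\otimes M_{r-1}\to M_r$ is now an endomorphism $E$ of
$V^{\otimes r}$, whose matrix is the one studied in \cite{Ta}.  Tasaka's map
is the restriction of $E-1$ to $R\otimes V^{\otimes(r-2)}$.  It takes values
in $\ker E$, and the conjecture is that it is an isomorphism onto $\ker E$.
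The following identity is implicit in \cite{Ta} (cf.\ \cite{Li}).

\begin{prop}\label{tasaka}
Tasaka's map is $-\pa_M$.
\end{prop}
\begin{proof}
Let $f\in R\otimes V^{\otimes(r-2)}$, and put $d_i=x_{i+1}-x_i$.  Then $Ef$
is the class in $M_r$ of
\[
f(x_1,\dots,x_r)+\sum_{i=1}^{r-1}
\bigl(f(d_i,\dots,\widehat{x_{i+1}},\dots)-f(d_i,\dots,\widehat{x_i},\dots)\bigr).
\]
By (\ref{per}), the initial term cancels the term $i=1$.  In each remaining
term the first two arguments are $d_i$ and $x_1$.  Interchanging them, we
find that $-Ef$ is the class of
\[
\sum_{i=2}^{r-1}
\bigl(f(x_1,d_i,\dots,\widehat{x_{i+1}},\dots)
-f(x_1,d_i,\dots,\widehat{x_i},\dots)\bigr),
\]
where the dots now run over $x_2,\dots,x_r$.  By Eqs.~(\ref{dM}) and
(\ref{ihara}), this class is $\pa_Mf-f$.
\end{proof}

\begin{cor}\label{large}
Suppose that in each depth $j\le r+1$, Tasaka's map is injective in all
sufficiently large weights.  Then $K$ is zero in depth at most $r$, and
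\eqref{bound} holds in depth $r$ for every weight.
\end{cor}
\begin{proof}
Use the second part of Theorem \ref{one} with $r_0=1$ and $w_0$ a
sufficiently large odd number.  Then apply Corollary \ref{range}.
\end{proof}

This proves that the first condition of Theorem \ref{main} is sufficient.

\subsection{The third homology}
\begin{prop}\label{H3}
If $H_3(\gr\g)=0$, then $K=0$.
\end{prop}
\begin{proof}
Let $U$ be the enveloping algebra of $\gr\g$, which is an $A$-module by
(d).  The minimal free resolution of $\Q$ by right $U$-modules has terms
$H_i(\gr\g)\otimes U$.  So the hypothesis says that the differential
\[
H_2(\gr\g)\otimes U\to H_1(\gr\g)\otimes U
\]
is injective.  The depth 1 part of $H_1(\gr\g)$ is $V$, and by (d) the
depth 2 part of $H_2(\gr\g)$ is $R$.  On $R\otimes U$ the differential is
$\pa_U$.  Hence $\pa_U$ is injective, and Theorem \ref{one} applies.
\end{proof}

With Corollary \ref{range}, this finishes the proof of Theorem \ref{main}.
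The same argument works with $\gr\g$ replaced by its subalgebra generated
in depth 1.

\subsection{Infinitesimal braids}
We end with a supply of modules to which the third condition could be
applied.  Let $\mathfrak t_n$ be the complex Lie algebra with generators
$t_{ij}=t_{ji}$, $1\le i\ne j\le n$, and relations
\[
[t_{ij},t_{lm}]=0,\qquad [t_{ij},t_{il}+t_{jl}]=0
\]
for distinct $i,j,l,m$.

\begin{prop}
For any $v_1,\dots,v_n\in\C$, the assignment
\[
\si_k\mapsto\sum_{i<j}(v_i-v_j)^{k-1}t_{ij}
\]
defines a homomorphism from $A$ to the enveloping algebra of
$\mathfrak t_n$.
\end{prop}
\begin{proof}
Write $v_{ij}=v_i-v_j$.  By antisymmetry, $P\in R$ is sent to the sum of
$P(v_{ij},v_{lm})[t_{ij},t_{lm}]$ over all unordered pairs of distinct edges
$\{i,j\}$, $\{l,m\}$.  Disjoint edges contribute zero.  Since
\[
[t_{ij},t_{jl}]=[t_{jl},t_{li}]=[t_{li},t_{ij}],
\]
the triangle $\{i,j,l\}$ contributes
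\[
\bigl(P(v_{ij},v_{jl})+P(v_{jl},v_{li})+P(v_{li},v_{ij})\bigr)[t_{ij},t_{jl}].
\]
This is zero by (\ref{per}), because $P$ is even in each variable and
$v_{ij}+v_{jl}+v_{li}=0$.
\end{proof}

Thus every configuration of points makes every $\mathfrak t_n$-module $M$
an $A$-module.  The proof of Theorem \ref{one} shows that a syzygy of weight
$w$ produces a nonzero element of $\ker\pa_M$ involving only relations of
weight at most $w$.  To prove (\ref{bound}) in general, it would therefore be
enough to find, for each $w$, one configuration and one nonzero module for
which $\pa_M$ is injective on those relations.  We do not know how to do
this.

\begin{thebibliography}{99}
\bibitem{An}
D. J. Anick, Non-commutative graded algebras and their Hilbert series,
\emph{J. Algebra} {\bf 78} (1982), 120--140.
\bibitem{Ba}
H. Bachmann, Multiple zeta values, preprint {\tt arXiv:2608.02230}.
\bibitem{BK}
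D. J. Broadhurst and D. Kreimer, Association of multiple zeta values with
positive knots via Feynman diagrams up to 9 loops,
\emph{Phys. Lett. B} {\bf 393} (1997), 403--412.
\bibitem{B1}
F. Brown, Mixed Tate motives over $\mathbb Z$,
\emph{Ann. of Math.} {\bf 175} (2012), 949--976.
\bibitem{B2}
F. Brown, Depth-graded motivic multiple zeta values,
\emph{Compositio Math.} {\bf 157} (2021), 529--572.
\bibitem{DG}
P. Deligne and A. B. Goncharov, Groupes fondamentaux motiviques de Tate
mixte, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 38} (2005), 1--56.
\bibitem{EL}
B. Enriquez and P. Lochak, Homology of depth-graded motivic Lie algebras
and koszulity, \emph{J. Th\'eor. Nombres Bordeaux} {\bf 28} (2016), 829--850.
\bibitem{G}
A. B. Goncharov, Multiple polylogarithms, cyclotomy and modular complexes,
\emph{Math. Res. Lett.} {\bf 5} (1998), 497--516.
\bibitem{Hi}
M. Hirose, Confluence relations, Hoffman basis over $\mathbb Z_{(2)}$, and
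the Deligne--Drinfeld conjecture, preprint, 2026.
\bibitem{HI}
M. E. Hoffman and K. Ihara, Quasi-shuffle products revisited,
\emph{J. Algebra} {\bf 481} (2017), 293--326.
\bibitem{IKZ}
K. Ihara, M. Kaneko, and D. Zagier, Derivation and double shuffle relations
for multiple zeta values, \emph{Compositio Math.} {\bf 142} (2006), 307--338.
\bibitem{La}
J. P. Labute, The determination of the Lie algebra associated to the lower
central series of a group, \emph{Trans. Amer. Math. Soc.} {\bf 288} (1985),
51--57.
\bibitem{Li}
J. Li, Depth-graded motivic Lie algebra,
\emph{J. Number Theory} {\bf 214} (2020), 38--55.
\bibitem{O}
OpenAI, The Deligne--Drinfeld conjecture, preprint, September 2026.
\bibitem{Sc}
L. Schneps, On the Poisson bracket on the free Lie algebra in two
generators, \emph{J. Lie Theory} {\bf 16} (2006), 19--37.
\bibitem{St}
R. Strebel, Homological methods applied to the derived series of groups,
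\emph{Comment. Math. Helv.} {\bf 49} (1974), 302--332.
\bibitem{Ta}
K. Tasaka, On linear relations among totally odd multiple zeta values
related to period polynomials, \emph{Kyushu J. Math.} {\bf 70} (2016), 1--28.
\bibitem{Te}
T. Terasoma, Mixed Tate motives and multiple zeta values,
\emph{Invent. Math.} {\bf 149} (2002), 339--369.
\end{thebibliography}
\end{document}
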